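# Output feedback stabilization of the Korteweg–de Vries equation without kernel equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Marx and Cerpa that the KdV equation on an interval can be locally stabilized, at any prescribed rate, by controlling $u(t,0)$ and measuring $u(t,L)$. The backstepping transformations are obtained as exponentials of two explicit integral operators whose commutator with $\partial_x^3+\partial_x$ is the identity. No kernel equation has to be solved, and invertibility is automatic. One energy inequality then gives decay, existence and uniqueness.

## 1. The theorem

Fix $L>0$ and put $P=\partial^3+\partial$, where $\partial=\partial_x$. Function spaces are real and taken over $(0,L)$. We write $\|f\|$ for the $L^2$ norm and $\|f\|_1^2=\|f\|^2+\|f'\|^2$. The plant $u$ and the observer $\hat u$ satisfy

$$
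\begin{cases}
u_t+Pu+uu_x=0,\\
\hat u_t+P\hat u+\hat u\hat u_x+p_1(x)\,[u(t,L)-\hat u(t,L)]=0,\\
u(t,0)=\hat u(t,0)=\kappa(\hat u(t,\cdot)),\\
u_x=u_{xx}=\hat u_x=\hat u_{xx}=0\quad\text{at }x=L,\\
u(0,\cdot)=u_0,\quad \hat u(0,\cdot)=\hat u_0 .
\end{cases}\tag{1}
$$

**Theorem.** *For every $\lambda>0$ there are a bounded linear functional $\kappa$ on $L^2$, a function $p_1\in C^\infty[0,L]$, and constants $C,r>0$ with the following property. If $u_0,\hat u_0\in L^2$ and $\|u_0\|,\|\hat u_0\|\le r$, then (1) has a unique solution with*
$$u,\hat u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1),$$
*and for all $t\ge0$,*
$$
\|u(t)-\hat u(t)\|+\|\hat u(t)\|\le Ce^{-\lambda t}\big(\|u_0-\hat u_0\|+\|\hat u_0\|\big).
$$

As usual for $L^2$ data, solutions are understood in the mild sense, recalled in Section 4.

### Previous work

The stabilization statement is Theorem 1 of Marx and Cerpa [11], and theirs is the only proof of it that I know. It follows the backstepping method [9] in three stages.

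1. Two Volterra transformations, one for the controller and one for the observer, are sought. Their kernels must solve third-order boundary value problems on a triangle, and their inverses require two more such kernels.
2. Existence of the kernels is referred to the successive approximation argument of Cerpa and Coron [4], who treated full-state feedback.
3. The nonlinear terms are carried through the transformations and estimated.

Output feedback results for the linear equation [2, 10, 14] and for other boundary conditions [5] also rest on kernel equations. So does Krstic's recent design for the heavy chain [8], where, as here, reversing the decay rate inverts the transformation. The general theory of Hayat and Loko [6] instead constructs state feedbacks from spectral information.

### What is new

The contribution is the proof.

- Stages 1 and 2 are replaced by two commutator computations (Lemma 1). These give formulas for both gains.
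- Stage 3 is replaced by the bound $\|fg'\|\le \mathrm{const}\,\|f\|_1\|g\|_1$. The nonlinearity is never transformed.
- The observer transformation creates one boundary term, which we cancel by concentrating part of $p_1$ near $x=L$. This avoids an incompatibility in the observer kernel problem of [11], described in Section 5.

Beyond elementary facts on Sobolev spaces and linear ODEs, we use only the Hille–Yosida theorem and the contraction principle. These two serve to construct solutions for $L^2$ data. The decay estimate for classical solutions is complete at the end of Section 3.

Several ideas are borrowed. Conjugating $P$ to $P+\mu$ and adding two weighted energies come from [4, 11]. The passage from a commutation relation to its exponential form is classical in quantum mechanics, and our operators, formally $x/P'(\partial)$, are analogues of the Aharonov–Bohm time operator [1]. The weight $1+x$ is Kato's smoothing multiplier [7], and the fixed point in $L^2_tH^1_x$ follows Rosier [13].

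## 2. Two commutators

Consider the closed subspaces of $H^3$
$$
E=\{f\in H^3: f'(L)=f''(L)=0\},\qquad Z=\{f\in E: f(L)=0\}.
$$
Let
$$
Sf(x)=\int_x^L\sin(y-x)f(y)\,dy,\qquad
Rf(x)=\frac1{\sqrt3}\int_x^L\sin\Big(\frac{y-x}{\sqrt3}\Big)f(y)\,dy .
$$
Thus $Sf$ and $Rf$ solve $g''+g=f$ and $3g''+g=f$ respectively, with $g(L)=g'(L)=0$. Both operators are bounded from $H^k$ to $H^{k+2}$ for every integer $k\ge0$. Define
$$
Q=(\partial^2+1)R=\tfrac13(I+2R),\qquad M=xR,\qquad N=Q\,(x-L)\,S,
$$
where $x$ and $x-L$ act by multiplication. Then $M$ and $N$ are also bounded from $H^k$ to $H^{k+2}$.

**Lemma 1.** *Let $(K,X)$ be $(M,Z)$ or $(N,E)$. Then $KX\subset X$ and $PK=KP+I$ on $X$. Consequently, for every $\mu\in\mathbb R$, the operator $e^{-\mu K}$ maps $X$ into itself and*
$$
e^{-\mu K}Pf=(P+\mu)\,e^{-\mu K}f\qquad(f\in X).\tag{2}
$$

*Proof.* If $f\in H^1$ and $f(L)=0$, then $(Rf)''(L)=0$, so $(Rf)'$ solves the Cauchy problem defining $R(f')$. For $f\in Z$ this applies to $f$, $f'$ and $f''$. Hence $R$ and $Q$ commute with $P$ on $Z$, and they map $Z$ into $Z$. Also, by the Leibniz rule, for any constant $x_0$,
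$$
P\big((x-x_0)g\big)=(x-x_0)Pg+(3\partial^2+1)g .
$$

For $f\in Z$ we therefore have $Mf\in Z$ and
$$
PMf=xRPf+(3\partial^2+1)Rf=MPf+f .
$$

For $f\in E$, the factorization $P=(\partial^2+1)\partial$ gives $PSf=f'=SPf$. Moreover $(x-L)Sf\in Z$. Hence $Nf\in Z\subset E$ and
$$
PNf=Q\big[(x-L)SPf+(3\partial^2+1)Sf\big]=NPf+(\partial^2+1)Sf=NPf+f .
$$
Here we used $R(3\partial^2+1)Sf=Sf$, which holds because $Sf$ and $(Sf)'$ vanish at $L$.

By induction, $PK^j=K^jP+jK^{j-1}$ on $X$. Multiply by $(-\mu)^j/j!$ and sum. This is legitimate because $K$ is bounded on $L^2$ and on $H^3$, and $P:H^3\to L^2$ is bounded. The result is $Pe^{-\mu K}=e^{-\mu K}P-\mu e^{-\mu K}$ on $X$, which is (2). ∎

## 3. The gains and the energy inequality

Set
$$
\mu=\lambda+2,\qquad T=e^{-\mu N},\qquad U=e^{-\mu M}.
$$
The operators $T$ and $U$ are isomorphisms of every $H^k$, with inverses $e^{\mu N}$ and $e^{\mu M}$. Put $\gamma=\mu L(1+L)/3$, fix an integer $n\ge2\gamma^2L^2$, and let
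$$
\theta(x)=(x/L)^n,\qquad \rho(x)=\frac{\gamma\,\theta'(x)}{1+x}.
$$
With $\mathbf 1$ denoting the constant function, the gains are
$$
\kappa(f)=\big((I-T)f\big)(0),\qquad p_1=-U^{-1}\big((P+\mu)U\mathbf 1+\rho\big).\tag{3}
$$
The function $p_1$ lies in every $H^k$, so it is smooth. The operator $I-T$ is $N$ composed with a bounded operator on $L^2$, so it is bounded from $L^2$ to $H^2$. Hence $\kappa$ is bounded on $L^2$.

Let $\tilde u=u-\hat u$ and $z=(\tilde u,\hat u)$. In $\mathcal H=L^2\times L^2$, system (1) reads
$$
z_t+Az=F(z),\qquad z(0)=z_0:=(u_0-\hat u_0,\hat u_0),\tag{4}
$$
where
$$
\begin{aligned}
Az&=\big(P\tilde u-\tilde u(L)p_1,\ \ P\hat u+\tilde u(L)p_1\big),\\
D(A)&=\{z\in E\times E:\ \tilde u(0)=0,\ \hat u(0)=\kappa(\hat u)\},\\
F(z)&=-\big(\tilde u\tilde u'+(\tilde u\hat u)',\ \ \hat u\hat u'\big).
\end{aligned}
$$

Write $\langle f,g\rangle=\int_0^L(1+x)fg\,dx$ and $b=\sqrt L\,\|(1+x)Tp_1\|$. We equip $\mathcal H$ and $V=H^1\times H^1$ with the Hilbert norms
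$$
|z|^2=\Big(1+\frac{b^2}2\Big)\langle U\tilde u,U\tilde u\rangle+\langle T\hat u,T\hat u\rangle,
\qquad
|z|_V^2=\|U\tilde u\|_1^2+\|T\hat u\|_1^2 .
$$
They are equivalent to the usual norms. Let $(\cdot,\cdot)_{\mathcal H}$ be the inner product of $|\cdot|$.

**Lemma 2.** *For all $z\in D(A)$,*
$$
(Az,z)_{\mathcal H}\ge\lambda|z|^2+|z|_V^2 .\tag{5}
$$

*Proof.* If $w\in H^3$ and $w(0)=w'(L)=0$, integration by parts gives
$$
2\langle Pw,w\rangle=3\|w'\|^2-\|w\|^2+w'(0)^2+(1+L)\big(w(L)^2+2w(L)w''(L)\big).
$$
Since $\mu=\lambda+2$, it follows that
$$
\langle(P+\mu)w,w\rangle\ge\lambda\langle w,w\rangle+\tfrac32\|w\|_1^2+(1+L)w(L)w''(L).\tag{6}
$$

*The error.* Let $w=U\tilde u$. For any $f\in H^3$,
$$
Mf(0)=Mf(L)=(Mf)'(L)=0,\qquad (Mf)''(L)=\tfrac L3f(L).
$$
In particular $M^jf\in Z$ for $j\ge2$. The exponential series thus gives
$$
w(0)=w'(L)=0,\qquad w(L)=\tilde u(L),\qquad w''(L)=-\tfrac{\mu L}3w(L).
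$$
So (6) applies, and its last term is $-\gamma w(L)^2$.

Apply (2) to $\tilde u-\tilde u(L)\mathbf 1\in Z$. Since $P\mathbf 1=0$, we get
$$UP\tilde u=(P+\mu)w-w(L)(P+\mu)U\mathbf 1.$$
By the choice of $p_1$, this says
$$
U\big(P\tilde u-\tilde u(L)p_1\big)=(P+\mu)w+w(L)\rho .
$$

The term $w(L)\rho$ nearly cancels the boundary term in (6). Indeed,
$$\langle\rho,w\rangle=\gamma w(L)-\gamma\int_0^L\theta w'\,dx,\qquad |w(L)|\le\sqrt L\,\|w'\|,\qquad\|\theta\|^2=\frac L{2n+1},$$
so
$$
\big|w(L)\langle\rho,w\rangle-\gamma w(L)^2\big|\le\frac{\gamma L}{\sqrt{2n+1}}\|w'\|^2\le\tfrac12\|w'\|^2 .
$$
Therefore
$$
\big\langle U(P\tilde u-\tilde u(L)p_1),\,w\big\rangle\ge\lambda\langle w,w\rangle+\|w\|_1^2 .\tag{7}
$$

*The observer state.* Let $v=T\hat u$. Then $v\in E$ by Lemma 1, and $v(0)=\hat u(0)-\kappa(\hat u)=0$. So (6) applies to $v$, and its last term vanishes. By (2),
$$
\begin{aligned}
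\big\langle T(P\hat u+\tilde u(L)p_1),\,v\big\rangle
&=\langle(P+\mu)v,v\rangle+w(L)\langle Tp_1,v\rangle\\
&\ge\lambda\langle v,v\rangle+\tfrac32\|v\|_1^2-b\|w\|_1\|v\|_1\\
&\ge\lambda\langle v,v\rangle+\|v\|_1^2-\tfrac{b^2}2\|w\|_1^2 .
\end{aligned}
$$
Adding $1+b^2/2$ times (7) gives (5). ∎

Since $H^1$ embeds in $L^\infty$, we have $F(z)=B(z,z)$ for a bounded bilinear map $B:V\times V\to\mathcal H$. Hence there is $c>0$ such that
$$
|F(z)|\le c|z|_V^2,\qquad |F(z)-F(\zeta)|\le c\big(|z|_V+|\zeta|_V\big)|z-\zeta|_V .\tag{8}
$$
For a classical solution of (4), inequalities (5) and (8) give
$$
\tfrac12\tfrac{d}{dt}|z|^2+\lambda|z|^2\le-(1-c|z|)\,|z|_V^2 .
$$
Thus $|z(t)|\le e^{-\lambda t}|z_0|$ whenever $c|z_0|<1$. The next section uses the same two inequalities to treat all small $L^2$ data.

## 4. Proof of the theorem

We use the Hille–Yosida theorem in the following form [3, Chapter 7].

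> Let $A$ be a linear operator in a Hilbert space $\mathcal H$, with $(Az,z)_{\mathcal H}\ge0$ on $D(A)$ and $I+A$ onto. Then $D(A)$ is dense and $-A$ generates a strongly continuous contraction semigroup. For $z_0\in D(A)$ and $f\in C^1([0,\tau];\mathcal H)$, the function
> $$z(t)=e^{-tA}z_0+\int_0^te^{-(t-s)A}f(s)\,ds\tag{9}$$
> is the unique solution of $z_t+Az=f$, $z(0)=z_0$, in $C^1([0,\tau];\mathcal H)\cap C([0,\tau];D(A))$.

**Step 1: $I+A$ is onto.** Given $(g,h)\in\mathcal H$ and $\alpha,\beta\in\mathbb R$, solve the linear ODEs
$$
\tilde u+P\tilde u=g+\alpha p_1,\qquad \hat u+P\hat u=h-\alpha p_1,
$$
with Cauchy data $(\alpha,0,0)$ and $(\beta,0,0)$ at $L$. Then $z\in D(A)$ and $(I+A)z=(g,h)$, provided that $\tilde u(0)=0$ and $\hat u(0)=\kappa(\hat u)$.

These two conditions form a linear system for $(\alpha,\beta)$ whose matrix does not depend on $(g,h)$. When $g=h=0$, inequality (5) forces $z=0$, hence $\alpha=\beta=0$. So the matrix is invertible and $I+A$ is onto.

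The semigroup therefore exists. A (mild) *solution* of (1) is a function $z\in C([0,\infty);\mathcal H)\cap L^2_{\rm loc}([0,\infty);V)$ that satisfies (9) with $f=F(z)$. By (8), this $f$ is locally integrable with values in $\mathcal H$.

**Step 2: the linear estimate.** For $z_0\in\mathcal H$ and $f\in L^1(0,\tau;\mathcal H)$, we claim that the function (9) lies in $C([0,\tau];\mathcal H)\cap L^2(0,\tau;V)$ and satisfies
$$
\Phi(t):=e^{2\lambda t}|z(t)|^2+\int_0^te^{2\lambda s}|z(s)|_V^2\,ds
\le\Big(|z_0|+\int_0^te^{\lambda s}|f(s)|\,ds\Big)^2.\tag{10}
$$
For $z_0\in D(A)$ and $f\in C^1$, inequality (5) gives $\Phi'\le2e^{\lambda t}|f|\sqrt\Phi$, and (10) follows by integration. Such data are dense in $\mathcal H\times L^1(0,\tau;\mathcal H)$. By (10) applied to differences, the solutions for approximating data converge in $C([0,\tau];\mathcal H)\cap L^2(0,\tau;V)$. This proves the claim.

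**Step 3: existence and decay.** Let $Y$ be the Hilbert space of $V$-valued functions with
$$\|z\|_Y^2=\int_0^\infty e^{2\lambda t}|z(t)|_V^2\,dt<\infty.$$
For $z\in Y$, let $\Gamma z$ be the right side of (9) with $f=F(z)$. By (8) and (10),
$$
\|\Gamma z\|_Y\le|z_0|+c\|z\|_Y^2,\qquad
\|\Gamma z-\Gamma\zeta\|_Y\le c\big(\|z\|_Y+\|\zeta\|_Y\big)\|z-\zeta\|_Y .
$$
If $|z_0|\le1/(8c)$, then $\Gamma$ maps the ball $\|z\|_Y\le2|z_0|$ into itself with Lipschitz constant at most $1/2$. Its fixed point is a solution, and (10) gives
$$
e^{\lambda t}|z(t)|\le|z_0|+4c|z_0|^2\le2|z_0|\qquad(t\ge0).
$$
Since $|z|$ is equivalent to $\|\tilde u\|+\|\hat u\|$, this is the required estimate, for suitable $r$ and $C$.

**Step 4: uniqueness.** Suppose two solutions $z,\zeta$ agree up to time $t_0\ge0$. Let $\|\cdot\|_J$ be the $Y$ norm restricted to $J=(t_0,t_0+\varepsilon)$. By (8) and (10),
$$
\|z-\zeta\|_J\le c\big(\|z\|_J+\|\zeta\|_J\big)\|z-\zeta\|_J .
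$$
For small $\varepsilon$ we have $c(\|z\|_J+\|\zeta\|_J)<1$, so $z=\zeta$ on $J$. By continuity, the solutions agree for all time. ∎

## 5. Why the term $\rho$ and the weight are there

These comments refer to the arXiv version of [11] and are not used in the proof.

That paper seeks a transformation taking the error equation exactly to $w_t+Pw+\lambda w=0$, with $w(0)=w'(L)=w''(L)=0$. Its kernel must satisfy, among other conditions,
$$
p(x,x)=0,\qquad p(0,y)=0,\qquad p_x(x,x)=\tfrac\lambda3(x-L).
$$
The first two force $\nabla p(0,0)=0$, while the third gives $p_x(0,0)=-\lambda L/3$. So no such kernel is $C^1$ on the closed triangle. A similar obstruction is known for control from the right endpoint [12]. We instead accept the boundary condition $w''(L)=-\frac{\mu L}{3}w(L)$ and compensate for it with $\rho$. The observer keeps exactly the form required in [11].

The nonlinear terms in [11] are bounded by cubes of $L^2$ norms. One of them is $\int_0^Lw^2w'\,dx=w(L)^3/3$, which admits no such bound. The weight $1+x$ produces the term $|z|_V^2$ in (5), and this absorbs all the nonlinear terms at once.
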